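# Probabilistic coherence spaces on Borel webs: a model of classical linear logic containing the s-finite kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamano constructed a linear exponential comonad on the opposite of the category of s-finite kernels. He obtained linear implication and negation only for countable spaces and left the continuous case open. We construct a \*-autonomous category with free exponentials that contains his category, on standard Borel spaces, as a full subcategory with the same tensor, products and comonad. Objects have standard Borel webs, and morphisms are represented by random Borel matrices. A bounded version of the construction is extensional, contains the subprobability kernels, and has exactly the probabilistic coherence spaces as its countable part. We also determine which internal homs exist in Hamano's category itself.

## 1. Introduction

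Let $\mathsf{TsKer}$ be the category of measurable spaces and s-finite kernels, that is, countable sums of subprobability kernels. Its tensor product is defined by iterated integration [22]. Let $\mathsf K_\infty$ be its full subcategory of standard Borel spaces, and let $\mathsf K_1\subset\mathsf K_\infty$ consist of the subprobability kernels. Write $X_e$ for the space of finite multisets on $X$, with the quotient σ-algebra for the map $q:\coprod_nX^n\to X_e$.

Call a monoidal category *extensional* if morphisms $A\to B$ are determined by their composites with morphisms $1\to A$.

### Previous results

* Hamano [1] proved that $X\mapsto X_e$ is a linear exponential comonad on $\mathsf{TsKer}^{op}$. For countable spaces he obtained a closed structure and related its double glueing to the category $\mathbf{Pcoh}$ of Danos and Ehrhard [3]. In [2] he showed that $\mathsf{TsKer}^{op}$ has a free exponential. Both papers leave the closed structure in the continuous case unresolved.
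* Integrable cones (Ehrhard and Geoffroy [6], building on [5]) model intuitionistic linear logic and contain the subprobability kernels fully faithfully. Their negation is conjectured in [6] not to be involutive. Geoffroy, Tasson and Walch [7] recently proved that this model has a free exponential, which the embedding of $\mathbf{Pcoh}$ preserves.
* Geoffroy's convex quasi-Borel spaces [8] and Slavnov's normed cones [9] have involutive negation. So do the perfect Banach lattices of [10], which are treated without exponentials.

The continuous models in the last two items are bounded, extensional and have no webs. By Theorem B(2) below, no extensional closed model contains Hamano's category. The known web models [3, 4, 11] are discrete. Presheaf and Chu constructions give formal \*-autonomous envelopes of monoidal categories (see [12]), but the new objects are no longer carried by measurable spaces.

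### New results

**Theorem A.** For each $c\in\{1,\infty\}$ there is a category $\mathbf P_c$ with the following properties.

1. $\mathbf P_c$ is \*-autonomous, has countable products and coproducts, and has a cofree commutative comonoid $!A$ on every object $A$. It is therefore a model of full propositional classical linear logic. Each object has a standard Borel web $|A|$, and
$$|A^\perp|=|A|,\qquad |A\otimes B|=|A\multimap B|=|A|\times|B|,\qquad |!A|=|A|_e .$$
2. There are fully faithful strong symmetric monoidal functors
$$M:\mathsf K_c\to\mathbf P_c,\qquad F=M(-)^\perp:\mathsf K_c^{op}\to\mathbf P_c,$$
with $|MX|=|FX|=X$. The functor $F$ preserves countable products, $!FX=F(X_e)$, and $!$ restricts along $F$ to Hamano's linear exponential comonad.
3. The full subcategory on the countable webs is isomorphic, with all its linear logic structure, to $\mathbf{Pcoh}$ if $c=1$, and to the $[0,\infty]$-weighted relational model [4] on countable sets if $c=\infty$.
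4. Every endomorphism in the cartesian closed Kleisli category of $!$ has a least fixed point. If $c=1$, both $\mathbf P_1$ and its Kleisli category are extensional.

Thus $\mathbf P_\infty$ supplies the implication and negation missing from [1, 2]. The category $\mathbf P_1$ has the properties of integrable cones listed above, together with involutive negation and webs at all types. To my knowledge these are the first web models of full linear logic that contain the continuous kernels.

Theorem A uses standard Borel spaces essentially, and I do not claim it for arbitrary measurable spaces. The next theorem shows that new objects are necessary, and that extensionality must fail for $c=\infty$.

**Theorem B.**

1. Let $X,Y$ be arbitrary measurable spaces with $Y\neq\emptyset$. The internal hom $X\multimap Y$ exists in $\mathsf{TsKer}^{op}$ if and only if the σ-algebra of $X$ is generated by a countable partition. The category $\mathsf{TsKer}$ is not monoidal closed either.
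2. There is no fully faithful strong monoidal functor from $\mathsf K_\infty^{op}$ to an extensional symmetric monoidal closed category.

### Method

We represent a kernel by a random matrix with countable rows. Such a matrix can be transposed and curried, although the kernel cannot. Randomness adds new morphisms because uncountable sums do not commute with expectation. For example, if $U$ is uniform on $[0,1]$, the basis vector $e_U$ has expectation $0$ at every point and total mass $1$. It represents Lebesgue measure.

An orthogonality keeps all sums countable, much as Ehrhard's finiteness spaces [13] keep them finite. The Lusin–Novikov theorem then makes them measurable. The use of polars follows [3, 14]. The proof of freeness adapts ideas from [15, 16], and its joint-monicity step also appears in [7].

## 2. Spaces

Fix $c\in\{1,\infty\}$ and put $0\cdot\infty=0$. We write $[\varphi]$ for the truth value of $\varphi$, $e_x$ for the indicator of $\{x\}$, and $\mathbf 1$ for the constant function $1$. The support of a function is the set where it is nonzero.

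Until Section 7 all measurable spaces are standard Borel. If $X$ is standard Borel then so is $X_e$: for a Borel linear order on $X$, the weakly increasing tuples form a Borel transversal for $q$.

We use three classical facts.

**(LN)** A Borel subset of $Z\times X$ with countable sections over $Z$ is a countable disjoint union of graphs of Borel functions with Borel domains [17, 18.10]. Hence, if $h:Z\times X\to[0,\infty]$ is Borel and every $h(z,\cdot)$ has countable support, then $z\mapsto\sum_xh(z,x)$ is Borel.

**(R)** For every probability kernel $k$ from $X$ to $Y$ there is a Borel map $\phi:[0,1]\times X\to Y$ such that $\phi(U,x)$ has law $k(x,\cdot)$ for every $x$ [18, Lemma 3.22].

**(U)** A Borel set $W\subseteq X\times Y$ with uncountable projection to $X$ contains an uncountable Borel set with at most one point above each $x$.

To see (U), note that the projection is analytic, so it contains a Cantor set [17, 29.1]. Put an atomless probability measure on that set. A Jankov–von Neumann selection [17, 18.1] is Borel on a Borel set of full measure, and its graph over that set is as required.

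### Random vectors and polars

A *random vector* on $X$ is a Borel map $a:\Omega\times X\to[0,\infty]$, where $\Omega$ is a standard Borel probability space depending on $a$. (To obtain a set of random vectors, realise all sample spaces inside $\mathbb R$.) The functions $a_\omega=a(\omega,\cdot)$ are its *samples*. It is *deterministic* if all its samples are equal.

Random vectors in a sum or product are sampled independently. Thus $\sum_na_n$ and $(a\otimes b)(x,y)=a(x)b(y)$ are defined on products of sample spaces, and $a^{\otimes n}$ uses $n$ independent samples. We identify a random vector with its pullback along a measure-preserving Borel surjection, such as a projection or a permutation of factors. This changes neither its set of samples nor any expectation.

Random vectors $a,b$ on $X$ are *transversal* if $\operatorname{supp}a_\omega\cap\operatorname{supp}b_{\omega'}$ is countable for all $\omega,\omega'$. By (LN) we can then define
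$$\langle a,b\rangle=\mathbb E\sum_xa(x)b(x).$$
The pairing is homogeneous and countably additive in each argument, whether or not the summands are independent. Write $a\perp b$ if $a,b$ are transversal and $\langle a,b\rangle\le c$.

A set $S$ of random vectors is *regular* if the support of each sample of each member lies in the support of a deterministic member of $S$. It is a *covering* if, in addition, every point lies in the support of a deterministic member.

Unions of regular sets are regular. So there is a largest regular set $S^\circ$ whose members are orthogonal to all members of $S$. Explicitly, $b\in S^\circ$ if and only if $b\perp S$ and the support of each sample of $b$ lies in the support of a deterministic vector orthogonal to $S$.

It follows that $S^\circ$ contains $0$ and is closed under pointwise decrease and countable convex combinations. The operation $S\mapsto S^\circ$ reverses inclusions. For regular $S$ we have $S\subseteq S^{\circ\circ}$, and hence $S^\circ=S^{\circ\circ\circ}$.

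**Definition.** A *space* is a pair $A=(|A|,PA)$, where $PA$ is a set of random vectors on a standard Borel space $|A|$, such that $PA=(PA)^{\circ\circ}$ and both $PA$ and $(PA)^\circ$ are coverings. Its dual is $A^\perp=(|A|,(PA)^\circ)$. We write $PA^\perp$ for $P(A^\perp)$.

Let $\mathcal I_A$ consist of the Borel subsets of supports of deterministic members of $PA$. By countable convexity it is a σ-ideal, and it contains all singletons. A random vector is *$A$-admissible* if the supports of all its samples belong to $\mathcal I_A$.

Admissible vectors are closed under countable sums and scalar multiples, and they are transversal to all $A^\perp$-admissible vectors. If $PA=T^\circ$ with $T$ regular, then
$$a\in PA\iff a\text{ is $A$-admissible and }\langle a,t\rangle\le c\text{ for all }t\in T.\tag{1}$$

For admissible $a,a'$, write $a\lesssim a'$ if $\langle a,t\rangle\le\langle a',t\rangle$ for all $t\in PA^\perp$. Write $a\sim a'$ if equality always holds.

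## 3. Multiplicatives and additives

A *random matrix* from $X$ to $Y$ is a random vector $f$ on $X\times Y$. Its transpose is $f^T$. Put
$$(fa)(y)=\sum_xa(x)f(x,y),\qquad (gf)(x,z)=\sum_yf(x,y)g(y,z).$$
Such a product is *defined* if, for all samples and all values of the free indices, the sum has countably many nonzero terms. By (LN) it is then a random vector.

The support of a matrix product or tensor product depends monotonically on the supports of its factors. Hence the set of all products of members of two regular sets is regular, provided these products are defined.

Suppose $fa$ is defined. For any samples, the set $\{(x,y):a(x)f(x,y)b(y)\ne0\}$ projects onto $\operatorname{supp}(fa)\cap\operatorname{supp}b$ with countable fibres. So $f$ is transversal to $a\otimes b$ if and only if $fa$ is transversal to $b$, and then
$$\langle f,a\otimes b\rangle=\langle fa,b\rangle.\tag{2}$$

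Write $S\otimes T=\{a\otimes b:a\in S,\ b\in T\}$.

**Lemma 1.** Let $S,T$ be coverings on $X,Y$, and let $R$ be a regular set of random matrices. Then $R\subseteq(S\otimes T)^\circ$ if and only if $fa$ is defined and belongs to $T^\circ$ for all $f\in R$ and $a\in S$. Moreover,
$$(S\otimes T)^\circ=(S^{\circ\circ}\otimes T^{\circ\circ})^\circ.\tag{3}$$

*Proof.* Suppose $R\subseteq(S\otimes T)^\circ$. Given $y$, choose a deterministic $b\in T$ with $b(y)>0$. Transversality of $f$ and $a\otimes b$ shows that the sum $(fa)(y)$ has countably many nonzero terms. So $fa$ is defined. The vectors $fa$ form a regular set, orthogonal to $T$ by (2), and therefore lie in $T^\circ$. The converse follows from (2) and regularity of $R$.

The condition just obtained depends on $T$ only through $T^\circ=T^{\circ\circ\circ}$. Hence $(S\otimes T)^\circ=(S\otimes T^{\circ\circ})^\circ$. Exchanging the two factors gives (3). ∎

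Define
$$A\otimes B=\bigl(|A|\times|B|,(PA\otimes PB)^{\circ\circ}\bigr),\qquad A\multimap B=(A\otimes B^\perp)^\perp .$$
These are spaces. Indeed, $PA\otimes PB$ is a covering. Given $x,y$, choose $\epsilon,\epsilon'>0$ with $\epsilon e_x\in PA^\perp$ and $\epsilon'e_y\in PB^\perp$. Then $\epsilon\epsilon'e_{(x,y)}\in(PA\otimes PB)^\circ$, because $c^2=c$.

The unit $1$ has a one-point web and $P1=\{\mathbf 1\}^{\circ\circ}=\{a:\mathbb Ea\le c\}$.

Lemma 1 gives the following criterion.

**(C)** Let $PA=S^{\circ\circ}$ for a covering $S$. A regular set $R$ is contained in $P(A\multimap B)$ if and only if $fa$ is defined and lies in $PB$ for all $f\in R$ and $a\in S$.

In particular, (C) applies to a single deterministic matrix. We now set
$$\mathbf P_c(A,B)=P(A\multimap B)/\!\sim .$$

**Proposition 2.** With matrix multiplication as composition, $\mathbf P_c$ is a \*-autonomous category.

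*Proof.* *Composition.* Let $f\in P(A\multimap B)$, $g\in P(B\multimap C)$ and $a\in PA$. Both $fa$ and $g(fa)$ are defined. So, for all samples and each $z$, only countably many pairs $(x,y)$ satisfy $a(x)f(x,y)g(y,z)\neq0$. Taking $a$ deterministic and positive at a given $x$ shows that $gf$ is defined. For general $a$, the same countability shows that $(gf)a$ is defined and equals $g(fa)\in PC$. The products $gf$ form a regular set, so (C) gives $gf\in P(A\multimap C)$.

Diagonal matrices are identities. Associativity holds sample by sample, since all terms are nonnegative.

*Tensor.* We have $(f\otimes g)(a\otimes b)=fa\otimes gb$. By (C), $f\otimes g\in P(A\otimes B\multimap A'\otimes B')$ whenever $f\in P(A\multimap A')$ and $g\in P(B\multimap B')$. By (3), both bracketings of a triple tensor product have the set of vectors $(PA\otimes PB\otimes PC)^{\circ\circ}$, and $P(1\otimes A)=PA$. So the graphs of the canonical bijections of webs are associativity, unit and symmetry isomorphisms. Functoriality, naturality and coherence hold sample by sample.

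*Passage to the quotient.* Transposition identifies the spaces $A\multimap B$ and $B^\perp\multimap A^\perp$. For $f\in P(A\multimap B)$, $a\in PA$ and $t\in PB^\perp$, equation (2) gives
$$\langle fa,t\rangle=\langle f,a\otimes t\rangle=\langle a,f^Tt\rangle .$$
So application respects $\lesssim$ in both arguments.

The operations $f\mapsto gf$ and $f\mapsto f\otimes g$ are themselves applications to the vector $f$. Their matrices are
$$((x,y),(x',z))\mapsto[x=x']\,g(y,z)\qquad\text{and}\qquad(u,(u',v))\mapsto[u=u']\,g(v).$$
As $g$ varies, each family is regular, and it satisfies (C) by the preceding paragraphs. Hence both operations respect $\lesssim$. Transposition and symmetry give the same conclusion in the other argument. Thus composition and tensor are monotone for $\lesssim$ and descend to the quotient.

*Duality.* Transposition is an involutive contravariant functor. The spaces $A\otimes B\multimap C^\perp$ and $A\multimap(B\otimes C)^\perp$ are both $(A\otimes B\otimes C)^\perp$. Rebracketing indices therefore gives a natural bijection
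$$\mathbf P_c(A\otimes B,C^\perp)\cong\mathbf P_c(A,(B\otimes C)^\perp).$$
This is \*-autonomy. ∎

**Proposition 3.** $\mathbf P_c$ has countable products and coproducts. Their webs are disjoint unions.

*Proof.* Let $T_i$ be countably many regular sets on spaces $X_i$, extended by zero to $\coprod_iX_i$. Then
$$\Bigl(\bigcup_iT_i\Bigr)^\circ=\{a:a|_{X_i}\in T_i^\circ\text{ for all }i\}.\tag{4}$$
Indeed, the right side is regular and orthogonal to each $T_i$. Conversely, the restrictions to $X_i$ of members of the left side form a regular set orthogonal to $T_i$.

Define $A=\&_iA_i$ by $PA=(\bigcup_iPA_i^\perp)^\circ$. This is a space by (4). By (3) and (4),
$$B\multimap A=\&_i(B\multimap A_i).$$
Every family of components arises from a single vector, defined on the product of their sample spaces.

It remains to see that $\sim$ on a space $A=\&_iA_i$ is componentwise. Each $PA_i^\perp$ is contained in $PA^\perp$, so equivalent vectors have equivalent components. Conversely, the restrictions to $|A_i|$ of members of $PA^\perp$ form a regular set orthogonal to $PA_i$, so they lie in $PA_i^\perp$. Since a pairing is the sum of the pairings of the components, equivalence of all components implies equivalence.

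Coproducts follow by duality. ∎

## 4. The free exponential

Let $X=|A|$. Define deterministic matrices $p_n$ from $X_e$ to $X^n$, and $s_n$ from $X^n$ to $X_e$, by
$$p_n(m,x)=[q(x)=m],\qquad s_n(x,m)=\frac{[q(x)=m]}{\#q^{-1}(m)}.$$
Their rows and columns have finite support. Counting orbits gives
$$\sum_ns_np_n=\mathrm{id},\qquad p_ns_k=0\ \ (k\ne n),\qquad p_ns_n=\frac1{n!}\sum_{\sigma\in\mathfrak S_n}\sigma,\tag{5}$$
where $\sigma$ denotes the matrix that permutes coordinates. For $a\in PA$ put
$$a^!=\sum_ns_na^{\otimes n},\qquad\text{and let}\qquad !A=\bigl(X_e,\{a^!:a\in PA\}^{\circ\circ}\bigr).$$
For deterministic $a$ this is the usual promotion, $a^!([x_1,\dots,x_n])=\prod_ia(x_i)$.

A sample of $a^!$ involves countably many samples of $a$. Its support therefore lies in $u_e$ for some $u\in\mathcal I_A$. Each such $u_e$ lies in the support of a deterministic promotion. Hence the promotions form a covering, and $u_e\in\mathcal I_{!A}$ for all $u\in\mathcal I_A$. By independence,
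$$\langle a^!,e_{[x_1,\dots,x_n]}\rangle=\prod_i\mathbb Ea(x_i).\tag{6}$$
If $c=1$, this is bounded uniformly in $a$, because $PA^\perp$ is a covering. So for either value of $c$ the polar of the promotions is a covering, and $!A$ is a space.

**Lemma 4.** Let $t\in P(!A)^\perp$ and $t_n=s_n^Tt$. For $N\ge1$ and $a_1,\dots,a_N\in PA$,
$$\sum_{J\subseteq\{1,\dots,N\}}\frac{|J|!}{N^{|J|}}\Bigl\langle\bigotimes_{j\in J}a_j,\ t_{|J|}\Bigr\rangle\le c.\tag{7}$$
Put $\gamma_n=n!/n^n$, with $\gamma_0=1$. Then $\gamma_ns_n$ is a morphism $A^{\otimes n}\to{!A}$, and $p_n$ is a morphism $!A\to A^{\otimes n}$ satisfying $p_na^!\sim a^{\otimes n}$.

*Proof.* Each sample of a tensor product of $n$ members of $PA$ is supported in $u^n$ for some $u\in\mathcal I_A$. The support of each sample of $t$ meets $u_e$ in a countable set, and $q$ is finite-to-one. So all the pairings are defined.

Let $\bar a=\frac1N\sum_ia_i\in PA$. Then
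$$c\ge\langle\bar a^!,t\rangle=\sum_nN^{-n}\sum_{i_1,\dots,i_n}\langle a_{i_1}\otimes\dots\otimes a_{i_n},t_n\rangle .$$
Every sample of $t_n$ is a symmetric function. Keeping only the terms with distinct indices gives (7).

Take $N=n\geq1$ and keep only $J=\{1,\dots,n\}$. By (1), the admissible vector $\gamma_ns_n(a_1\otimes\dots\otimes a_n)$ lies in $P(!A)$. For $n=0$ we have $s_0\mathbf 1=0^!$. So (C) applies to $\gamma_ns_n$.

Finally, $p_na^!=(p_ns_n)a^{\otimes n}$. By (5), $p_ns_n$ is a convex combination of symmetries and hence a morphism. Thus $p_na^!\in P(A^{\otimes n})$, and (C) applies to $p_n$. Each $\sigma a^{\otimes n}$ is $a^{\otimes n}$ with its independent samples permuted. Hence $p_na^!\sim a^{\otimes n}$. ∎

**The $p_n$ are jointly monic.** For $h\in P(C\multimap{!A})$ and any $r\in P(C\multimap{!A})^\perp$, equation (5) gives
$$\langle h,r\rangle=\sum_n\gamma_n^{-1}\bigl\langle(\gamma_ns_n)(p_nh),r\bigr\rangle .$$
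The right side depends only on the classes of the $p_nh$. The same argument shows that the morphisms $p_k\otimes p_l$ out of $!A\otimes{!A}$ are jointly monic.

Define weakening, dereliction and contraction by
$$w=p_0,\qquad d=p_1,\qquad\Delta(m,(m_1,m_2))=[m=m_1+m_2].$$

**Proposition 5.** $(!A,\Delta,w)$, together with $d$, is the cofree commutative comonoid on $A$.

*Proof.* *Step 1: contraction is a morphism.* As matrices, $(p_k\otimes p_l)\Delta=p_{k+l}$. Hence
$$\Delta=\sum_{k,l}(s_k\otimes s_l)p_{k+l}.$$
This is a countable sum of multiples of morphisms, so it is admissible. For $a\in PA$ and $t\in P(!A\otimes{!A})^\perp$, Lemma 4 gives
$$\langle\Delta,a^!\otimes t\rangle=\sum_{k,l}\bigl\langle(s_k\otimes s_l)a^{\otimes(k+l)},t\bigr\rangle=\langle a^!\otimes a^!,t\rangle\le c.$$
By (1) and (3), $\Delta$ is a morphism. The comonoid laws are the commutative monoid laws of $X_e$. The $n$-fold comultiplication $\Delta_n$ satisfies $d^{\otimes n}\Delta_n=p_n$.

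*Step 2: uniqueness.* Let $C$ be a commutative comonoid with iterated comultiplications $\delta_n:C\to C^{\otimes n}$, where $\delta_0$ is the counit. Let $f:C\to A$, and choose representatives $f_n$ of $f^{\otimes n}\delta_n$. A comonoid morphism $h:C\to{!A}$ with $dh=f$ must satisfy $p_nh\sim f_n$ for all $n$. So there is at most one.

*Step 3: the candidate is a morphism.* Put
$$h=\sum_ns_nf_n .\tag{8}$$
By Lemma 4, $h$ is admissible for $C\multimap{!A}$. If $c=\infty$, it is therefore a morphism.

Let $c=1$. Fix $z\in PC$, $t\in P(!A)^\perp$ and $N\ge1$. Let $B=A\mathbin\&1$, with projections $\pi:B\to A$ and $\rho:B\to1$. For $J\subseteq\{1,\dots,N\}$, let $\pi_J:B^{\otimes N}\to A^{\otimes|J|}$ apply $\pi$ at the positions in $J$ and $\rho$ elsewhere. The vector
$$\theta=\sum_J\frac{|J|!}{N^{|J|}}\,\pi_J^Tt_{|J|}$$
is admissible for $(B^{\otimes N})^\perp$, since $\gamma_nt_n\in P(A^{\otimes n})^\perp$. For $b_1,\dots,b_N\in PB$, independence gives
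$$\Bigl\langle\bigotimes_ib_i,\ \pi_J^Tt_{|J|}\Bigr\rangle=\prod_{i\notin J}\mathbb E(\rho b_i)\cdot\Bigl\langle\bigotimes_{j\in J}\pi b_j,\ t_{|J|}\Bigr\rangle .$$
Each $\mathbb E(\rho b_i)$ is at most $1$. So (7) and (1) give $\theta\in P(B^{\otimes N})^\perp$.

Let $g:C\to B$ have components $f$ and $\delta_0$. The counit laws give $\pi_Jg^{\otimes N}\delta_N\sim f_{|J|}$. Therefore
$$1\ge\langle g^{\otimes N}\delta_Nz,\theta\rangle=\sum_{n=0}^N\frac{N(N-1)\cdots(N-n+1)}{N^n}\,\langle f_nz,t_n\rangle .$$
Each coefficient increases to $1$ as $N\to\infty$. Hence
$$\langle h,z\otimes t\rangle=\sum_n\langle f_nz,t_n\rangle\le1,$$
and $h$ is a morphism by (1).

*Step 4: it is a comonoid morphism.* Commutativity of $C$ gives $\sigma f_n\sim f_n$ for all $\sigma$. So $p_nh\sim f_n$ by (5). In particular $wh\sim\delta_0$ and $dh\sim f$. Also
$$(p_k\otimes p_l)\Delta h\sim f_{k+l}\sim(f_k\otimes f_l)\delta_2\sim(p_k\otimes p_l)(h\otimes h)\delta_2 .$$
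Joint monicity gives $\Delta h\sim(h\otimes h)\delta_2$. ∎

In a symmetric monoidal closed category with cofree commutative comonoids, the induced comonad is a linear exponential comonad. If the category has finite products, its Kleisli category is cartesian closed [19, §7]. This proves Theorem A(1).

The remaining structure maps are the comonoid morphisms lifting $fd$, $\mathrm{id}_{!A}$, $d\otimes d$ and $\mathrm{id}_1$. Formula (8) computes them:
$$\begin{aligned}
!f&=\sum_ns_nf^{\otimes n}p_n,\qquad\text{so that }p_n\circ{!f}=f^{\otimes n}\circ p_n\text{ in }\mathbf P_c,\\
\mathrm{dig}(m,[m_1,\dots,m_n])&=[m=m_1+\dots+m_n],\\
\mathsf m_{A,B}\bigl((m,m'),[(x_1,y_1),\dots,(x_n,y_n)]\bigr)&=\bigl[m=q(x)\bigr]\,\bigl[m'=q(y)\bigr],\\
\mathsf m_1&=\mathbf 1 .
\end{aligned}\tag{9}$$
With $C=1$, formula (8) also shows that the categorical promotion of $a:1\to A$ is $a^!$.

## 5. Kernels and countable webs

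For a standard Borel space $X$, define two spaces with web $X$:
$$\begin{aligned}
P(MX)&=\{a:\text{all samples have countable support and }\mathbb E\textstyle\sum_xa(x)\le c\},\\
P(FX)&=\{b:\mathbb Eb(x)\le c\text{ for all }x\}.
\end{aligned}$$
Both sets are coverings: every countable set supports a subprobability vector, and $\mathbf 1\in P(FX)$. Hence $P(MX)=\{\mathbf 1\}^\circ$ and $P(FX)=\{e_x:x\in X\}^\circ$.

The two sets are orthogonal, because $\langle a,b\rangle=\mathbb E\sum_xa(x)\,\mathbb Eb(x)$. Since $e_x\in P(MX)$ and $\mathbf 1\in P(FX)$, each is the polar of the other. Thus $FX=(MX)^\perp$, and
$$P(MX)=\{e_x:x\in X\}^{\circ\circ},\qquad P(FX)=\{\mathbf 1\}^{\circ\circ}.$$
Equation (3) now gives
$$MX\otimes MY=M(X\times Y),\qquad FX\otimes FY=F(X\times Y).\tag{10}$$

**Proposition 6.** The formula
$$k_f(x,V)=\mathbb E\sum_{y\in V}f(x,y)$$
gives a bijection $\mathbf P_c(MX,MY)\to\mathsf K_c(X,Y)$. These bijections preserve identities, composition and tensor products.

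*Proof.* By (3), $P(MX\multimap MY)=\{e_x\otimes\mathbf 1:x\in X\}^\circ$. This is the set of all $f$ whose samples have countably supported rows and which satisfy $\mathbb E\sum_yf(x,y)\le c$ for every $x$. To see that this set is regular, split the support of a sample into graphs by (LN), and give the $n$th graph the weight $2^{-n}$, for $n\geq1$.

*The formula defines a morphism of $\mathsf K_c$.* By (LN) and Tonelli's theorem, $k_f$ is a kernel of mass at most $c$. Applying (LN) over $\Omega\times X$, and then splitting values, writes $f$ as a countable sum of Borel functions bounded by $1$ with at most one nonzero entry in each row of each sample. Each summand defines a subprobability kernel. So $k_f$ is s-finite.

*Surjectivity.* Given a subprobability kernel, add a point to $Y$ to carry the missing mass and apply (R). The matrix $f_\omega(x,y)=[\phi(\omega,x)=y]$ represents the kernel. For $c=\infty$, take countable sums of such matrices.

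*Well-definedness and injectivity.* We have $k_f(x,V)=\langle f,e_x\otimes1_V\rangle$. So equivalent matrices give equal kernels.

Conversely, let $t\in P(MX\otimes FY)$. The support of each sample $t_\omega$ has countable projection to $X$. Otherwise (U) would give an uncountable Borel partial graph inside it. The indicator of that graph lies in $P(MX\multimap MY)$ and would not be transversal to $t$. We may therefore exchange the expectation with the countable sum over $x$:
$$\langle f,t_\omega\rangle=\sum_x\int t_\omega(x,y)\,k_f(x,dy).$$
Integrating over $\omega$ shows that $k_f$ determines $\langle f,t\rangle$.

*Structure.* The graph of a Borel map gives its Dirac kernel. This covers identities and the canonical isomorphisms. For composition and tensor, fix a sample of $f$ and average over $g$ first:
$$k_{gf}(x,V)=\mathbb E\sum_yf(x,y)\,k_g(y,V)=\int k_f(x,dy)\,k_g(y,V),$$
$$k_{f\otimes g}((x,x'),W)=\int k_f(x,dy)\int k_g(x',dy')\,1_W(y,y').$$
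These are the composite and the tensor product of the kernels. ∎

**Proof of Theorem A(2).** Proposition 6 and (10) make $M$ a fully faithful strong symmetric monoidal functor. Transposition commutes with the tensor product of matrices, so by (10) the same holds for $F$. By (4), $F(\coprod_iX_i)=\&_iFX_i$.

We have $\mathbf 1^!=\mathbf 1$, and (6) gives $b^!\in P(F(X_e))$ for every $b\in P(FX)$. Taking bipolars yields $!FX=F(X_e)$.

The functor $F$ sends the Dirac kernel of a Borel map $\phi:Y\to X$ to the matrix $[x=\phi(y)]$. So $d$, $w$, $\Delta$, $\mathrm{dig}$, $\mathsf m_{FX,FY}$ and $\mathsf m_1$ are the images of the Dirac kernels of the following maps:

* the singleton map $X\to X_e$;
* the empty multiset $1\to X_e$;
* addition $X_e\times X_e\to X_e$;
* summation $X_{ee}\to X_e$;
* the pair of projections $(X\times Y)_e\to X_e\times Y_e$;
* the unique map $1_e\to1$.

These are Hamano's structure maps. (In [1], $\mathsf m_1$ is given the value $0$ at the empty multiset. The law $w\,\mathsf m_1=\mathrm{id}$ requires the value $1$, and we make this correction.)

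Finally, fullness gives $!Fk=Fl$ for some kernel $l$. By (9), $l\circ q=q\circ k^{\otimes n}$ in each degree $n$. This is Hamano's definition of $k_e$. ∎

**Proof of Theorem A(3).** On a countable web all random vectors are transversal, and
$$\langle a,b\rangle=\sum_x\mathbb Ea(x)\,\mathbb Eb(x).$$
The σ-ideal $\mathcal I_A$ contains the whole web, so all random vectors are admissible. Hence $a\sim\mathbb Ea$, and $a\in PA$ if and only if $\mathbb Ea\in PA$. Testing against multiples of the $e_x$ shows that each class has exactly one deterministic member.

Let $DA$ be the deterministic part of $PA$. Then $DA$ and $D(A^\perp)$ are each other's polars for the relation $\sum_xa(x)b(x)\le c$.

If $c=\infty$, this gives $DA=[0,\infty]^{|A|}$. Each countable set therefore carries exactly one space, and the morphisms are all matrices.

If $c=1$, the two covering conditions say that $0<\sup_{a\in DA}a(x)<\infty$ for every $x$. So $(|A|,DA)$ is a probabilistic coherence space. Conversely, let $(X,D)$ be one, with polar $D'$. The sets $\{a:\mathbb Ea\in D\}$ and $\{b:\mathbb Eb\in D'\}$ contain strictly positive deterministic vectors. They are therefore coverings, and they are each other's polars. The two constructions are inverse.

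By independence, expectation commutes with matrix multiplication, tensor product and promotion on countable webs. So our definitions of the connectives, and the matrices $d,w,\Delta$ and (9), reduce to those of [3] and [4]. ∎

## 6. Extensionality and recursion

The relation $\sim$ tests against a whole bipolar. For $c=1$, the next lemma reduces these tests to a generating set.

**Lemma 7.** Let $c=1$ and $PA=S^\circ$. Let $S_0\subseteq S$ be a set of deterministic vectors such that every sample of every member of $S$ is supported in the support of a member of $S_0$. Suppose $a,a'\in PA$ satisfy
$$\langle a,1_Ws\rangle=\langle a',1_Ws\rangle\quad\text{for all Borel }W\tag{11}$$
for each $s\in S_0$. Then $a\sim a'$.

*Proof.* The set $S$ is regular, so $S\subseteq PA^\perp$. A deterministic $s\in PA^\perp$ is finite-valued, because $PA$ is a covering. Both sides of (11) are finite measures in $W$. If they agree, integrating $h/s$ gives $\langle a,h\rangle=\langle a',h\rangle$ for every Borel $h\ge0$ supported in $\operatorname{supp}s$. By regularity of $PA^\perp$ and Tonelli's theorem, it therefore suffices to prove (11) with $s$ replaced by an arbitrary deterministic $t\in PA^\perp$.

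Put $\mu(W)=\langle a,1_Wt\rangle$ and $\mu'(W)=\langle a',1_Wt\rangle$. Among countable unions of supports of members of $S_0$, choose a set $G$ of maximal $(\mu+\mu')$-measure. By the first paragraph, $\mu$ and $\mu'$ agree on Borel subsets of $G$.

Let $Z=\operatorname{supp}t\setminus G$. For $s\in S_0$, maximality gives $\mu(Z\cap\operatorname{supp}s)=0$. Since $t>0$ on $Z$, almost every sample of $a$ vanishes on $Z\cap\operatorname{supp}s$. Hence $1_Za$ pairs to zero with every sample of every member of $S$, and so with every member of $S$.

By (1), $n1_Za\in PA$ for every $n$. Pairing with $t$ gives $n\mu(Z)\le1$, so $\mu(Z)=0$. In the same way $\mu'(Z)=0$. Thus $\mu=\mu'$. ∎

**Proposition 8.** Let $c=1$. If $f,g:{!A}\to B$ satisfy $fa^!\sim ga^!$ for all deterministic $a\in PA$, then $f\sim g$. If $f,g:A\to B$ satisfy $fa\sim ga$ for all deterministic $a\in PA$, then $f\sim g$.

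*Proof.* By (3), $P(!A\multimap B)=S^\circ$ for $S=\{a^!\otimes b:a\in PA,\ b\in PB^\perp\}$. Let $S_0$ consist of the members with $a$ and $b$ deterministic. Fix one, and consider the finite measures
$$\mu_f(W)=\langle f,1_W(a^!\otimes b)\rangle,\qquad\mu_g(W)=\langle g,1_W(a^!\otimes b)\rangle .$$
For Borel $\phi:|A|\to[0,1]$ and $\psi:|B|\to[0,1]$,
$$\int\phi^!\otimes\psi\,d\mu_f=\langle f(\phi a)^!,\psi b\rangle=\langle g(\phi a)^!,\psi b\rangle=\int\phi^!\otimes\psi\,d\mu_g .$$

The bounded functions $\phi^!\otimes\psi$ include $\mathbf 1$ and are closed under multiplication. They also generate the Borel σ-algebra. Indeed, $\phi=2^{-1_V}$ gives $\phi^!(m)=2^{-m(V)}$, where $m(V)$ counts the elements of $m$ in $V$. Countably many such functions separate multisets, and a countable separating family of Borel functions on a standard Borel space generates its σ-algebra.

The functional monotone class theorem gives $\mu_f=\mu_g$, and Lemma 7 gives $f\sim g$.

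For the second statement, apply the first to $fd$ and $gd$. Here $da^!=a$, and $d$ has the section $s_1$. ∎

**Proposition 9.** Let $c\in\{1,\infty\}$ and $f\in P(!A\multimap A)$. There is $a\in PA$ with $fa^!\sim a$, such that $a\lesssim b$ for every $b\in PA$ with $fb^!\lesssim b$.

*Proof.* Let $\Omega$ be the sample space of $f$. Let $\Xi$ be the product of copies of $\Omega$ indexed by the finite sequences of natural numbers, so that $\Xi\cong\Omega\times\Xi^{\mathbb N}$.

A sample of $fa^!$ uses one sample of $f$ and countably many samples of $a$. Fix an enumeration of the latter. Then $\Phi(a)=fa^!$ is an operation on the members of $PA$ with sample space $\Xi$. Its entries are sums of finite products of nonnegative entries. So it is pointwise monotone and preserves suprema of increasing sequences.

The sequence $a_n=\Phi^n(0)$ increases. Its supremum $a$ is admissible because $\mathcal I_A$ is a σ-ideal. By monotone convergence and (1), $a\in PA$. Also $\Phi(a)=a$.

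Promotion is monotone for $\lesssim$, because tensor is monotone and $\langle a^!,t\rangle=\sum_n\langle a^{\otimes n},t_n\rangle$. If $fb^!\lesssim b$, induction gives $a_n\lesssim b$ for all $n$. Monotone convergence then gives $a\lesssim b$. ∎

Propositions 8 and 9 prove Theorem A(4), which completes the proof of Theorem A.

## 7. Proof of Theorem B

Let $\lambda$ be Lebesgue measure on $I=[0,1]$, let $\lambda_\Delta$ be the law of $(U,U)$, and let $\mathrm{eq}(x,y)=[x=y]$.

**Part (1).** Suppose $H$ is an internal hom $X\multimap Y$ in $\mathsf{TsKer}^{op}$. Evaluation is an s-finite kernel $e$ from $Y$ to $H\times X$. Every s-finite kernel from $Y$ to $X$ has the form $(l\otimes\mathrm{id})\circ e$ for a measurable function $l:H\to[0,\infty]$.

Fix $y\in Y$ and apply this to the constant Dirac kernels. It shows that every Dirac measure on $X$ is absolutely continuous with respect to the s-finite measure $e(y,H\times\cdot)$. So this measure has no nonempty null set. An s-finite measure has the same null sets as some finite measure. Choose such a finite measure $\nu$.

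For each $x$, choose a measurable $V_x\ni x$ of least $\nu$-measure. The infimum is attained by a countable intersection. If $V\ni x$ is measurable, then $V_x\setminus V$ is null and hence empty. So $V_x$ is the smallest measurable set containing $x$. The distinct sets $V_x$ partition $X$, and every measurable set is a union of them. They have positive measure, so there are countably many.

Conversely, suppose a countable partition generates the σ-algebra. The quotient map and any section of it induce an isomorphism, through Dirac kernels, between $X$ and a countable discrete space $D$. This space is self-dual, with the counting measure on the diagonal as unit and $\mathrm{eq}$ as counit. Hence $D\times Y$ is the internal hom.

For $\mathsf{TsKer}$ itself, suppose $H$ is an internal hom $I\multimap1$. Currying is a bijection that preserves zero kernels. Let $l$, from $I$ to $H$, be the curried form of $\mathrm{eq}$. Since $\mathrm{eq}\circ(\lambda\otimes\mathrm{id})=0$, naturality gives $l\circ\lambda=0$. So $l(z,\cdot)=0$ for some $z$. But $l(z,\cdot)$ is the curried form of the nonzero function $e_z$, a contradiction. (The analogous failure of closure for stochastic kernels is noted in [5].)

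**Part (2).** In an extensional closed category, currying shows that a morphism out of $A\otimes B$ is determined by its composites with the morphisms $u\otimes v$, for $u:1\to A$ and $v:1\to B$. A functor as in the statement would therefore make every s-finite measure on $I^2$ determined by its integrals against the functions $u(x)v(y)$, with $u,v:I\to[0,\infty]$ Borel.

Adapting an example of Vákár and Ong [20], take
$$\mu=\infty\cdot(\lambda\otimes\lambda),\qquad\mu'=\mu+\lambda_\Delta .$$
If $u$ or $v$ vanishes almost everywhere, both integrals are $0$. Otherwise both are $\infty$. Yet $\mu$ gives the diagonal measure $0$ and $\mu'$ gives it measure $1$. ∎

**Remark.** The compact closure of the countable case cannot be kept either, by an obstruction known for Markov categories (compare [21]). For Borel $g:I^2\to[0,1]$, consider the kernel $(g\otimes\mathrm{id})\circ(\mathrm{id}\otimes\lambda_\Delta)$ on $I$. Under a strong symmetric monoidal functor to a compact closed category, its trace is the image of the scalar $\int g(y,y)\,dy$. The kernel is zero both for $g=0$ and for $g=\mathrm{eq}$, so the functor identifies $0$ and $1$.

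In $\mathbf P_c$ the two roles of this vector belong to different types. The random vector $e_{(U,U)}$ is equivalent to zero in $MI\multimap MI$. It is nonzero in $MI\otimes FI$, where it pairs to $1$ with the identity matrix.
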